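# Paradoxical Inductive Definitions Need Odd Cycles or Doubly Dominated Rays

Claude

*Autonomous unpublished manuscript*

**Background:** The logic FO(ID) does not require inductive definitions to be stratified, so some definitions are paradoxical, and the sequent calculus $\mathrm{SC}_{\mathrm{FO(ID)}}$ can refute them. It was conjectured that every paradox contains the dependency pattern of the Liar or that of Yablo's paradox. This conjecture was recently disproved.

**Objectives:** We look for a pattern that is present in every countable paradox.

**Methods:** We truncate a system of Boolean equations and solve the truncated system by a Borel game. The truncation is chosen generically, by an iteration of Laver forcings, so that the infinitely many inputs of an equation stabilize simultaneously.

**Results:** Every countable system of Borel equations without a solution has an odd cycle in its dependency graph, or an infinite chain of vertices each of which dominates some ray with both parities. In particular, every countable digraph with no odd cycle and no dominated ray has a kernel. We derive a criterion for the existence of stable models that covers all countable normal logic programs, and a necessary condition for refutability in $\mathrm{SC}_{\mathrm{FO(ID)}}$.

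**Conclusions:** For countable Borel systems, the conjecture becomes true when the dominating vertices are allowed to dominate different rays. In the countable case, the resulting theorem contains the classical existence theorems of Richardson, Fages and Dung.

## 1 Introduction

### 1.1 Non-Monotone Definitions and Paradox

A rule of FO(ID) [2] may use the negation of the predicate that it defines. As a result, some definitions have no model. Van den Eede and Denecker [18] showed that their sequent calculus $\mathrm{SC}_{\mathrm{FO(ID)}}$ can expose this by deriving the negation of a definition, such as the Liar $\{P\leftarrow\neg P\}$. Their calculus is sound for the stable semantics, so it can refute a definition only if that definition has no stable model.

What must such a definition look like? Any answer gives a consistency criterion that can take the place of stratification.

A finite dependency graph must contain a cycle with an odd number of negations [14, 16]. An infinite one need not contain any cycle, as Yablo's paradox [20] shows:
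$$\{\forall n: Y(n)\leftarrow \forall k: k>n\Rightarrow\neg Y(k)\}.$$
Here every atom *dominates* the ray $Y(0),Y(1),\dots$, meaning that no finite set of other atoms cuts it off from that ray.

Beringer and Schindler [1] conjectured that every acyclic paradox contains Yablo's graph as a finitary minor. Walicki [19] conjectured that a digraph without odd cycles has a kernel unless some ray contains infinitely many vertices that dominate it. A countable counterexample to the first conjecture has now been given [13]. This raises the question of how much of Yablo's pattern is really necessary, and whether a paradox must contain a dominated ray at all.

### 1.2 A Consistency Theorem

We answer this question for countable systems of Borel equations. Call a vertex *critical* if it dominates some ray through both even and odd walks. We prove that every such system without odd cycles and without a solution contains an infinite chain of critical vertices. The only part of Walicki's condition that we give up is that the vertices dominate the very ray on which they lie.

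The difficulty is a failure of compactness. Truncated systems are easy to solve, but a limit of their solutions need not be a solution, because the witness of an infinite disjunction can escape to infinity. We show that generically chosen truncations prevent this.

### 1.3 Related Work

Richardson [16] proved that a digraph without odd cycles has a kernel if all its out-degrees are finite, or if it has no rays. Fages [5] proved that a logic program has a stable model if there is no infinite chain of atoms each depending on the next both evenly and oddly. Dung [3] proved the analogous result for argumentation frameworks.

Walicki [19] extended Richardson's theorem to digraphs in which every vertex is separated from *all* rays by a single finite set. He also proved his conjecture for digraphs with finitely many ends. Dyrkolbotn and Walicki [4] treat digraphs with countably many ends.

Rabern, Rabern and Macauley [15] posed the problem of characterizing the reference graphs of paradoxes. They showed that an acyclic one has infinitely many vertices of infinite out-degree. Hsiung [7] showed that, for arithmetical sentences, infinitely many such vertices lie on one ray.

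For countable systems, our theorem implies the theorems of Richardson, Fages and Dung and the first result of Walicki. It also strengthens "infinite out-degree" to "dominates a ray" in Hsiung's conclusion. It places no bound on the number of ends, and we do not claim that it subsumes the results that do.

Several of our tools are known. Evaluating rules by a game with a condition on infinite plays is familiar from justification theory [12]. Pure decision for trees that branch in an ultrafilter goes back to Louveau [9], and the iteration that we use is of Magidor's kind [10, 6]. Our contribution is to arrange the truncations and the iteration so that each single random choice acts through a finite separator.

### 1.4 Contributions

We prove:

- an existence theorem for solutions of countable systems of Borel equations (Theorem 2.3);
- a criterion for the existence of stable models of FO(ID)-definitions, and a necessary condition for their refutability (Corollaries 6.2 and 6.3);
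- an extension of Richardson's theorem to countable digraphs without dominated rays, and a corrected form of the Liar–Yablo conjecture (Corollaries 6.5 and 6.6).

These are necessary conditions for paradox. We do not characterize the paradoxical graphs.

### 1.5 Overview

Section 2 states the main theorem. Section 3 solves truncated systems, and Section 4 studies generic truncations. Section 5 proves the theorem, Section 6 derives its consequences, and Section 7 concludes. Two technical proofs are given in the appendix.

## 2 Networks

### 2.1 Syntax and Semantics

**Definition 2.1.** Let $V$ be a countable set. *Formulas* over $V$ are generated from the literals $u$ and $\neg u$, for $u\in V$, by countable conjunctions and disjunctions, including the empty ones $\top$ and $\bot$. A *network* is a family $\theta=(\theta_v)_{v\in V}$ of formulas. A *model* of $\theta$ is an $x\in 2^V$ such that $x(v)=\theta_v(x)$ for all $v\in V$.

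The functions $2^V\to 2$ defined by formulas are exactly the Borel functions.

The *graph* of $\theta$ has a *positive* edge from $v$ to $u$ if the literal $u$ occurs in $\theta_v$, and a *negative* edge if $\neg u$ occurs in $\theta_v$. Both may be present. We write $N(v)$ for the set of out-neighbors of $v$.

Walks and cycles are directed. A finite walk is *even* or *odd* according to its number of negative edges. Every odd closed walk contains an odd cycle. A *ray* is an infinite walk without repeated vertices.

### 2.2 Domination

**Definition 2.2.** A finite walk *escapes* a set $S$ if it has positive length and none of its vertices after the first is in $S$. Let $W$ be an infinite walk.

- A vertex $v$ *dominates* $W$ if, for every finite $S$, some vertex of $W$ is the end of a walk from $v$ that escapes $S$.
- A vertex $v$ *doubly dominates* $W$ if, for every finite $S$, some vertex of $W$ is the end of both an even and an odd walk from $v$ that escape $S$.

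A vertex is *critical* if it doubly dominates some ray.

For a ray, domination is equivalent to the usual condition that there are infinitely many paths from $v$ to the ray, pairwise disjoint except for $v$. A dominating vertex has infinite out-degree. In Yablo's graph, every vertex is critical.

**Theorem 2.3 (Consistency).** *Let $\theta$ be a network whose graph has no odd cycle.*

(a) *If no vertex is critical, then $\theta$ has a model.*

(b) *If $\theta$ has no model, then there are critical vertices $d_0,d_1,\dots$, in pairwise distinct strong components, such that for every $i$ there are both an even and an odd walk from $d_i$ to $d_{i+1}$.*

**Example 2.4.** Let $V=\omega^{<\omega}\times\omega$. Put an edge from $(s,i)$ to $(s,j)$ whenever $j<i$, and an edge from $(s,i)$ to $(s^\frown k,j)$ whenever $k\ge i$.

This graph is acyclic, and the first coordinates of a ray follow a branch $b\in\omega^\omega$. A vertex $(s,i)$ can reach the ray only if $s=b|n$ for some $n$. In that case, the finite set $\{(b|(n+1),j): j\le b(n+1)\}$ separates it from a tail of the ray. So no ray is dominated, and every network on this graph has a model, whatever the signs of its edges.

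None of the existence theorems of Section 1.3 applies, even if all edges are negative. Every out-degree is infinite, no finite set separates a vertex from all rays, and there are continuum many ends. Moreover, $(s,1)$ reaches $(s^\frown 1,1)$ with both parities for every $s$.

## 3 Truncations

In Sections 3 and 4, we assume that the graph of $\theta$ has no odd cycle and no critical vertex. By adding isolated vertices, we may assume that $V=\omega$.

### 3.1 Settled Walks

Let $F^0(v,K)$ and $F^1(v,K)$ be the sets of ends of the even, respectively odd, walks from $v$ that escape $[0,K)$. Let $F(v,K)$ be their union. It decreases with $K$ and is contained in $[K,\infty)$. Furthermore,
$$N(w)\subseteq [0,K)\cup F(v,K)\qquad\text{whenever } w=v \text{ or } w\in F(v,K).\tag{1}$$

A set $A\subseteq V$ is *balanced* by $c:A\to\{0,1\}$ if an edge between vertices of $A$ is negative exactly when $c$ differs at its ends. We use two kinds of balanced sets.

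- Each strong component is balanced by the parity of walks from a fixed vertex of the component, since there is no odd cycle.
- Each set $A(v,K)=F(v,K)\setminus(F^0(v,K)\cap F^1(v,K))$ is balanced by the parity of the walks from $v$ that escape $[0,K)$.

List all these sets and their colorings as $(A_i,c_i)_{i\in\omega}$. An infinite walk is *settled* if it has a tail inside some $A_i$.

**Lemma 3.1.** *An infinite walk is settled if it visits some vertex infinitely often, or if it is dominated.*

*Proof.* In the first case, the walk has a tail in a strong component.

So let $W$ visit each vertex finitely often, and let $v$ dominate $W$. Erasing loops from $W$ gives a ray $R$ whose vertices lie on $W$. Since $v$ is not critical, $R$ misses $F^0(v,K)\cap F^1(v,K)$ for some $K$.

Some tail $W'$ of $W$ lies in $[K,\infty)$. This tail also misses $F^0(v,K)\cap F^1(v,K)$. Otherwise, all its later vertices would belong to that set, and these include vertices of $R$.

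Choose $K'\ge K$ above all vertices that precede $W'$. By domination, $W$ meets $F(v,K')$, and it must do so on $W'$. From that point on, $W'$ stays in $F(v,K)$, and hence in $A(v,K)$. ∎

### 3.2 Solving a Truncated Network

Call $B\subseteq V$ *tame* if every infinite walk inside $B$ is settled. For tame $B$, we define a two-player game. At each moment, one player is the *proponent* and the other is the *opponent*.

- At a vertex $u\notin B$, the proponent loses. At a vertex $u\in B$, play moves to $\theta_u$.
- At a disjunction, the proponent picks a disjunct. At a conjunction, the opponent picks a conjunct. A player who cannot pick loses.
- At a literal $u$, play moves to the vertex $u$. At a literal $\neg u$, the players exchange roles and play moves to $u$.

An infinite play traces an infinite walk inside $B$. Let $i$ be least such that this walk has a tail in $A_i$. Along that tail, the roles are exchanged exactly when $c_i$ changes. Hence exactly one player is the proponent at the vertices of color $0$ and the opponent at those of color $1$. That player wins.

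This winning condition is Borel. It depends neither on $B$ nor on any finite initial part of the play. By Borel determinacy [11], the game is determined from every position. Put $x_B(v)=1$ if the proponent wins from $v$, and $x_B(v)=0$ otherwise.

**Lemma 3.2.** *Let $B$ and $B'$ be tame.*

(i) *If $v\in B$, then $x_B(v)=\theta_v(x_B)$.*

(ii) *If $B$ and $B'$ agree on $F(v,K)$, and $x_B$ and $x_{B'}$ agree on $[0,K)$, then $x_B$ and $x_{B'}$ agree on $N(v)$.*

*Proof.* (i) By induction on subformulas $\psi$, the proponent wins from $\psi$ iff $\psi(x_B)=1$. Determinacy gives the case of a negative literal.

(ii) By (1), it suffices to consider a starting vertex in $F(v,K)$. The player who wins from it for $B$ follows the same strategy for $B'$, until play reaches a vertex $u<K$. By (1), the two games coincide up to that moment. If it never arrives, they have the same winner. If it does, then our player wins from $u$, in her current role, for $B$. Since $x_B(u)=x_{B'}(u)$, she also wins from there for $B'$. ∎

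### 3.3 Schedules

Fix a countable ordinal $\alpha>0$. For $0<\beta\le\alpha$, fix ordinals $\beta[0]\le\beta[1]\le\cdots$ below $\beta$ such that each $\gamma<\beta$ satisfies $\gamma\le\beta[n]$ for all large $n$. Put $0[n]=0$.

The *nodes of level $k$* are the elements of $T_k=\omega^{k+1}$, and $T=\bigcup_kT_k$. A *schedule* is a function $m:T\to\omega$. It gives each node a *label*:
$$\tau_m(t)=\alpha\quad(t\in T_0),\qquad\qquad \tau_m(t^\frown j)=\tau_m(t)[m(t)].$$

Let $q_v(w)$ be the least $K$ such that $w\notin F(v,K)$. Thus $w\in F(v,K)$ iff $q_v(w)>K$, and $v$ dominates a walk iff $q_v$ is unbounded on it. The *address* of $w$ is the node $(q_0(w),\dots,q_w(w))\in T_w$.

Let $B_m$ be the set of vertices whose address has a positive label. Whether $w\in B_m$ depends only on the values of $m$ at proper initial segments of the address of $w$. In particular, it depends only on the levels below $w$.

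**Lemma 3.3.** *The set $B_m$ is tame.*

*Proof.* Let $W$ be an unsettled infinite walk in $B_m$. By Lemma 3.1, $W$ has infinitely many vertices, and every $q_v$ is bounded on $W$. So the initial segments of the addresses of its vertices form an infinite, finitely branching tree. All these nodes have positive labels. By König's lemma the tree has an infinite branch, along which the labels strictly decrease. This is impossible. ∎

We write $x_m$ for $x_{B_m}$.

**Lemma 3.4.** *Suppose that $m$ and $m'$ differ only at nodes $t$ of level at least $v$ with $t(v)\le K$. If $x_m$ and $x_{m'}$ agree on $[0,K)$, then they agree on $N(v)$.*

*Proof.* Let $w\in F(v,K)$. Every initial segment $t$ of the address of $w$ of level at least $v$ has $t(v)=q_v(w)>K$. Hence $B_m$ and $B_{m'}$ agree on $F(v,K)$, and Lemma 3.2(ii) applies. ∎

## 4 Generic Schedules

Fix an ordering $<$ of $T$ of order type $\omega$. Each level inherits order type $\omega$, so we regard a function $T_k\to\omega$ as an element of $\omega^\omega$.

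Let $M$ be a countable transitive model of a sufficiently large finite fragment of ZFC. We require that $M$ contains $\theta$, the list $(A_i,c_i)$, the sequences $\beta[n]$ and the ordering $<$, and that these objects are hereditarily countable in $M$. Such a model exists by reflection.

An odd cycle or a critical vertex in a transitive model would be an actual one. So Section 3 holds in every generic extension of $M$. For a generic schedule $m$, we compute $x_m$ in $M[m]$.

### 4.1 Laver Forcing

Let $\mathbf U=(U_i)_{i\in\omega}$ be a sequence of nonprincipal ultrafilters on $\omega$. A condition of $\mathbb L(\mathbf U)$ is a tree $p\subseteq\omega^{<\omega}$ with a *stem* $s$ such that every element of $p$ is comparable with $s$, and
$$\{j:\sigma^\frown j\in p\}\in U_{|\sigma|}\qquad\text{for all }\sigma\in p\text{ extending }s.$$
Conditions are ordered by inclusion, and the generic object is an element of $\omega^\omega$. We use two standard facts.

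**(L1)** Conditions with the same stem are closed under finite intersections. Every sentence is decided by some condition with any prescribed stem.

**(L2)** A sequence is $\mathbb L(\mathbf U)$-generic iff its tail from position $i$ is generic for $\mathbb L(U_i,U_{i+1},\dots)$.

Fact (L2) holds because the forcing below any stem of length $i$ is isomorphic to the tail forcing. A proof of the second part of (L1) is recalled in Appendix A.

### 4.2 The Iteration

By recursion on $k$, we define a $k$-step iteration $\mathbb P_k\in M$. Its generic objects are sequences $g=(n_0,\dots,n_{k-1})$ with $n_l:T_l\to\omega$, which we call *generic sequences*. We maintain the following property.

**(G)** Changing finitely many entries of a generic sequence $g$ gives a generic sequence, with the same extension $M[g]$.

The forcing $\mathbb P_0$ is trivial. Given $\mathbb P_k$, fix a name $\dot U_k$ for a nonprincipal ultrafilter on $\omega$. For $t\in T_k$, let $g^t$ be obtained from $g$ by resetting to $0$ all entries at nodes $\le t$. Let $U_t(g)$ be the value of $\dot U_k$ under $g^t$. By (G), this is a nonprincipal ultrafilter of $M[g]$. By construction,
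$$U_t(g)\text{ depends only on the entries of }g\text{ at nodes}>t.\tag{2}$$

Let $\mathbb Q(g)=\mathbb L\big((U_t(g))_{t\in T_k}\big)$ and $\mathbb P_{k+1}=\mathbb P_k*\dot{\mathbb Q}$. By (2), a finite change to $g$ alters only finitely many of the ultrafilters $U_t(g)$. So (G) for $k+1$ follows from (L2).

For a generic sequence $g$ of length $k$, let $\mathbb P(g)\in M[g]$ be the Magidor iteration of the remaining levels. A condition consists of one name $\dot p_l$ for each $l\ge k$, naming a condition of the forcing at level $l$. All but finitely many of the $\dot p_l$ must be forced to have empty stem. This forcing adds a schedule $m$ extending $g$, and it factors as $\mathbb Q(g)*\dot{\mathbb P}(g^\frown\dot n)$.

A *position* is a pair $h=(g,s)$, where $g$ is a generic sequence of length $k$ and $s\in\omega^{<\omega}$ assigns values to the first $|s|$ nodes of level $k$. A condition of $\mathbb P(g)$ is *$h$-pure* if its first component has stem $s$ and all its later components have empty stem. It is *pure* if it is $(g,\emptyset)$-pure. Finitely many $h$-pure conditions have an $h$-pure common extension, obtained by intersecting their components.

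**Lemma 4.1.** *For every position $h$ and vertex $w$, some $h$-pure condition decides $x_m(w)$.*

*Proof.* See Appendix A. ∎

We write $\mathrm{val}(h)(w)$ for the value so decided, and $\mathrm{val}(g)$ for $\mathrm{val}(g,\emptyset)$. The function $s\mapsto\mathrm{val}(g,s)\in2^V$ belongs to $M[g]$.

**Lemma 4.2.** *Let $(g,s)$ be a position with next node $t$, and let $w\in V$.*

(i) $\{j:\mathrm{val}(g,s^\frown j)(w)=\mathrm{val}(g,s)(w)\}\in U_t(g)$.

(ii) *Some condition of $\mathbb Q(g)$ with stem $s$ forces $\mathrm{val}(g^\frown\dot n)(w)=\mathrm{val}(g,s)(w)$.*

(iii) *If $m$ is $\mathbb P(g)$-generic, then $x_m(w)=\mathrm{val}(m|l)(w)$ for all large $l$, where $m|l$ consists of the first $l$ levels of $m$.*

*Proof.* Let $p$ be a $(g,s)$-pure condition that decides $x_m(w)$. For (i), restrict the first component of $p$ to the immediate successors of its stem. For (ii), take the first component of $p$. It forces that the rest of $p$ is a pure condition deciding the same value.

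For (iii), take a condition in the generic filter that decides $x_m(w)$. Beyond its last nonempty stem, its tails are pure conditions deciding the same value. ∎

### 4.3 Simultaneous Stabilization

Lemma 4.2 preserves finitely many values at a time. We need to preserve all the values on $N(v)$. The key fact is that a single entry of the schedule acts on $N(v)$ only through a finite set of vertices.

For a node $t$ of level at least $v$, put
$$K_v(t)=\max\{t'(v): t'\le t\text{ and }t'\text{ has level at least }v\}.$$

**Lemma 4.3.** *Let $g$ be generic of length $k\ge v$, and let $t$ be the next node of the position $(g,s)$. If $\mathrm{val}(g,s^\frown j)$ and $\mathrm{val}(g,s^\frown j')$ agree on $[0,K_v(t))$, then they agree on $N(v)$.*

*Proof.* See Appendix A. ∎

**Lemma 4.4.** *Let $g$ be generic of length $k\ge v$. Some condition of $\mathbb Q(g)$ with empty stem forces that $\mathrm{val}(g^\frown\dot n)$ agrees with $\mathrm{val}(g)$ on all of $N(v)$.*

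*Proof.* We work in $M[g]$. For each $\sigma\in\omega^{<\omega}$, Lemma 4.2(ii) applied to the vertex $u=|\sigma|$ gives a condition $p_\sigma$ with stem $\sigma$ that forces
$$\mathrm{val}(g^\frown\dot n)(u)=\mathrm{val}(g,\sigma)(u).$$

Define a tree $p$ recursively, starting with $\emptyset\in p$. For $s\in p$ with next node $t$, put $s^\frown j\in p$ iff:

1. $\mathrm{val}(g,s^\frown j)$ agrees with $\mathrm{val}(g,s)$ on $[0,K_v(t))$; and
2. $s^\frown j\in p_\sigma$ for every initial segment $\sigma$ of $s$, including $s$ itself.

Inductively, $s$ belongs to each of these $p_\sigma$. So the admitted $j$ form a finite intersection of members of $U_t(g)$, and $p$ is a condition with empty stem.

By Lemma 4.3, all admitted $j$ give the same restriction of $\mathrm{val}(g,s^\frown j)$ to $N(v)$. For each $u\in N(v)$, Lemma 4.2(i) shows that some admitted $j$ preserves the value at $u$. Hence every admitted $j$ preserves every value on $N(v)$. It follows that $\mathrm{val}(g,s)$ agrees with $\mathrm{val}(g)$ on $N(v)$ for all $s\in p$.

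Now let $n$ be a generic branch of $p$, and let $u\in N(v)$. By clause 2, $n$ is a branch of $p_{n|u}$. Therefore
$$\mathrm{val}(g^\frown n)(u)=\mathrm{val}(g,n|u)(u)=\mathrm{val}(g)(u).\qquad∎$$

If $g$ has length at least $v$, then $g$ already determines whether $v\in B_m$. We say that $v$ is *active in $g$* if it does belong to $B_m$.

**Lemma 4.5.** *If $g$ is generic of length $k\ge v$ and $v$ is active in $g$, then $\mathrm{val}(g)(v)=\theta_v(\mathrm{val}(g))$.*

*Proof.* Lemma 4.4 applies to every generic sequence extending $g$. Taking names for the conditions that it provides, we obtain a pure condition of $\mathbb P(g)$ forcing that $\mathrm{val}(m|l)$ agrees with $\mathrm{val}(g)$ on $N(v)$ for all $l\ge k$. Intersect it with a pure condition deciding $x_m(v)$, and take a generic $m$ below the result.

Then $x_m(v)=\mathrm{val}(g)(v)$. By Lemma 4.2(iii), $x_m$ also agrees with $\mathrm{val}(g)$ on $N(v)$. Finally, $x_m(v)=\theta_v(x_m)$ by Lemma 3.2(i). ∎

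## 5 Existence of Models

*Proof of Theorem 2.3(a).* Suppose that $\theta$ has no model. Let $X$ be the set of pairs $(k,x)\in\omega\times2^V$ such that $x(v)=\theta_v(x)$ for all $v<k$. For elements of $X$, write $(k+1,x')\prec(k,x)$ if $x'$ agrees with $x$ on $\{v\}\cup N(v)$ for every $v<k$.

The assignments in an infinite $\prec$-descending sequence would converge pointwise to a model. So $\prec$ is a well-founded Borel relation. An analytic well-founded relation on a standard Borel space has countable rank [8, Theorem 31.1]. Hence there are a countable ordinal $\alpha$ and a strictly order-preserving map $\rho$ from $(X,\prec)$ into the ordinals strictly between $0$ and $\alpha$. We apply Sections 3 and 4 with this $\alpha$.

We construct generic sequences $g_0\subset g_1\subset\cdots$, with $g_k$ of length $k$. Writing $y_k=\mathrm{val}(g_k)$, we maintain two conditions.

1. The vertices $0,\dots,k$ are active in $g_k$. By Lemma 4.5, this gives $(k+1,y_k)\in X$.
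2. Every node of level $k$ has a label greater than $\beta_k=\rho(k+1,y_k)$.

For $k=0$, both hold because every node of level $0$ has label $\alpha$.

Suppose that $g_k$ has been constructed. By Lemmas 4.4 and 4.2(ii) and by (L1), some condition of $\mathbb Q(g_k)$ with empty stem forces that $\mathrm{val}(g_k{}^\frown\dot n)$ agrees with $y_k$ on $\{v\}\cup N(v)$ for all $v\le k$.

By condition 2, each $t\in T_k$ satisfies $\tau(t)[j]\ge\beta_k$ for all large $j$, where $\tau(t)$ is its label under $g_k$. The ordinal $\beta_k$ belongs to $M$, and the ultrafilters are nonprincipal. So we can shrink our condition, keeping its stem empty, so that it admits only such values $j$ at each node $t$. Let $n$ be generic below it, and put $g_{k+1}=g_k{}^\frown n$.

All labels of level $k+1$ are now at least $\beta_k>0$. Thus the vertex $k+1$ is active, and condition 1 is preserved. Moreover, $(k+2,y_{k+1})\prec(k+1,y_k)$. Hence $\beta_{k+1}<\beta_k$, and condition 2 is preserved as well.

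We have produced an infinite descending sequence of ordinals, which is a contradiction. ∎

*Proof of Theorem 2.3(b).* Consider the pairs $(C,x)$ in which $C\subseteq V$ is closed under out-neighbors and $x\in2^C$ satisfies the equations of all vertices in $C$. By Zorn's lemma, there is a maximal such pair under extension. Since $\theta$ has no model, $Z=V\setminus C$ is nonempty. Substituting the values of $x$ gives a network on $Z$, whose graph is the subgraph induced by $Z$.

Let $w\in Z$, and let $D$ be the set of vertices reachable from $w$ in this subgraph. If the network on $D$ had no critical vertex, part (a) would let us extend $(C,x)$. So every vertex of $Z$ reaches a vertex that is critical within $Z$.

Choose such a vertex $d_0$. Given $d_i$, choose $r\in Z$ that is reached from $d_i$ by both an even and an odd walk. Then choose $d_{i+1}$, critical within $Z$ and reachable from $r$. There are walks of both parities from $d_i$ to $d_{i+1}$. There is no walk back, since that would give an odd closed walk. Hence the $d_i$ lie in distinct strong components. ∎

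We call a sequence as in Theorem 2.3(b) a *critical chain*.

## 6 Consequences

### 6.1 Stable Models and Refutations in FO(ID)

We use the notation of [18]. Let $\Phi$ be a definition, and let $\mathcal O$ be a $\Phi$-context with a countable domain.

For each defined domain atom $A$, we form its *ground body* $b_A$. Put the merged body of $A$ in negation normal form, expand its quantifiers over the domain, evaluate its parameter literals, and propagate the resulting constants. The *ground graph* of $\Phi$ in $\mathcal O$ is the graph of the network $(b_A)$.

The set $\mathcal C(I,J)$ consists of the atoms $A$ such that $b_A$ is true when its unnegated atoms are read in $I$ and its negated atoms in $J$. A set $J$ is a *stable model* if it is the least fixpoint of $\mathcal C(\cdot,J)$.

**Definition 6.1.** The *reduced graph* has a negative edge from $A$ to $B$ whenever the ground graph has a walk from $A$ to $B$ consisting of zero or more positive edges followed by one negative edge. We call $\Phi$ *bounded* in $\mathcal O$ if there is a countable ordinal $\gamma$ such that, for every $J$, the iteration of $\mathcal C(\cdot,J)$ from $\emptyset$ closes by stage $\gamma$.

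Suppose that, in negation normal form, no positive occurrence of a defined predicate lies under a universal quantifier. Then $\Phi$ is bounded in every context, with $\gamma=\omega$. This covers all normal logic programs, as well as the definitions of satisfaction, distance and access control in [18]. A definition is also bounded if its ground graph has no infinite positive walk.

**Corollary 6.2.** *Let $\Phi$ be bounded in the countable context $\mathcal O$. If the reduced graph has no odd cycle and no critical chain, then $\Phi$ has a stable model in $\mathcal O$.*

*Proof.* For $\xi\le\gamma$, define
$$\theta_A^\xi=\bigvee_{\eta<\xi}b_A^\eta,$$
where $b_A^\eta$ is obtained from $b_A$ by replacing each unnegated atom $B$ with $\theta_B^\eta$. By induction, $\theta_A^\xi(J)=1$ iff $A$ belongs to stage $\xi$ of the iteration of $\mathcal C(\cdot,J)$. Hence the models of the network $(\theta_A^\gamma)$ are exactly the stable models. The graph of this network is a subgraph of the reduced graph, so Theorem 2.3 applies. ∎

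An odd cycle or a critical chain in the reduced graph yields an infinite sequence of atoms, each depending on the next with both parities. So Corollary 6.2 contains Fages's theorem for countable programs.

**Corollary 6.3.** *Let $\Gamma$ be a finite set of first-order sentences over the parameters of $\Phi$, and suppose that $\Gamma\vdash\neg\Phi$ is $\mathrm{SC}_{\mathrm{FO(ID)}}$-provable. Then, in every countable model of $\Gamma$ in which $\Phi$ is bounded, the reduced graph has an odd cycle or a critical chain.*

*Proof.* Otherwise, Corollary 6.2 gives a structure satisfying $\Gamma$ and $\Phi$ under the stable semantics. This contradicts the soundness of the calculus for that semantics [18, Section 6]. ∎

The argument uses soundness for the stable semantics, and we make no such claim for the infinitary and cyclic calculi that were designed for the well-founded semantics [17].

**Example 6.4.** The reduced graph cannot be replaced by the ground graph. Over the natural numbers, consider the rules
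$$Y(n)\leftarrow\neg L(n+1),\qquad L(n)\leftarrow Y(n),\qquad L(n)\leftarrow L(n+1).$$
The ground graph is acyclic and has finite out-degrees. In a stable model, however, $L(n)$ would hold iff $L(k)$ fails for some $k>n$, which is impossible. In the reduced graph, the atoms $L(n)$ form a copy of Yablo's graph.

### 6.2 Kernels and Reference Graphs

A *kernel* of a digraph is a set of vertices that contains no edge and receives an edge from every vertex outside it. Kernels are exactly the models of the network $\theta_v=\bigwedge_{u\in N(v)}\neg u$. In this network, the parity of a walk is the parity of its length.

**Corollary 6.5.** *If a countable digraph has no odd cycle and no critical chain, then all its induced subgraphs have kernels. In particular, this holds for every countable digraph that has no odd cycle and no dominated ray.*

*Proof.* The hypotheses pass to induced subgraphs, so Theorem 2.3 applies to each of them. ∎

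Reversing all edges turns kernels into the stable extensions of argumentation frameworks. Corollary 6.5 therefore also extends Dung's existence theorem for countable frameworks.

Finally, consider a countable family of sentences together with a reference graph. Assume that the truth value of each sentence is a Borel function of the truth values of the sentences to which it refers. This includes sentences of arithmetic with a truth predicate.

**Corollary 6.6.** *If such a family has no consistent valuation, then its reference graph has a cycle, or a ray containing infinitely many vertices each of which dominates some ray.*

*Proof.* Express each Borel function by a formula over the out-neighbors of its vertex. If the reference graph is acyclic, Theorem 2.3(b) gives a critical chain. Concatenating walks between its consecutive members gives the required ray. ∎

## 7 Conclusion

We have shown that a countable Borel paradox without odd cycles contains an infinite chain of vertices that dominate rays with both parities. Domination, the characteristic feature of Yablo's paradox, is thus unavoidable in this setting. For FO(ID), the theorem gives a consistency criterion well beyond stratification, and it restricts what $\mathrm{SC}_{\mathrm{FO(ID)}}$ can refute.

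Several questions remain open here.

- Corollary 6.2 assumes boundedness. Without it, the stable operator can be properly coanalytic, and the rank argument of Section 5 does not apply. We do not know whether the assumption can be dropped.
- A critical chain is a necessary condition for paradox. We have not determined which additional structure makes it sufficient.
- The proof uses Borel determinacy and forcing over a countable model. It would be of interest to find the weakest subsystem of second-order arithmetic that proves Corollary 6.5.

## A Proofs of Section 4

### A.1 Proof of Lemma 4.1

This is the usual Prikry property [6]. We include the argument for completeness.

We first recall the second part of (L1). Let $\varphi$ be a sentence, and call $s$ *open* if no condition with stem $s$ decides $\varphi$. Suppose that, for $U_{|s|}$-most $j$, some condition with stem $s^\frown j$ decides $\varphi$. Then most of these conditions decide it in the same way, and their union shows that $s$ is not open.

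So most immediate successors of an open sequence are open. If $s$ were open, there would therefore be a condition with stem $s$ in which every extension of $s$ is open. This condition has a strengthening that decides $\varphi$, and the stem of that strengthening is not open. This is a contradiction.

Now let $\varphi$ be the sentence $x_m(w)=1$, and suppose that no $(g,s)$-pure condition decides it. Call a longer generic sequence $g'$ *undecided* if no pure condition of $\mathbb P(g')$ decides $\varphi$.

By (L1), some condition of $\mathbb Q(g)$ with stem $s$ decides which of the following holds:

- a pure condition of $\mathbb P(g^\frown\dot n)$ forces $\varphi$;
- a pure condition of $\mathbb P(g^\frown\dot n)$ forces $\neg\varphi$;
- $g^\frown\dot n$ is undecided.

In the first two cases, appending a name for the pure condition would give a $(g,s)$-pure condition deciding $\varphi$. So the third case holds.

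The same argument, with empty stem, applies above every undecided sequence. Taking names for the resulting conditions gives a $(g,s)$-pure condition $p$ forcing that $m|l$ is undecided for every $l>|g|$.

Let $p'\le p$ decide $\varphi$. Its components have empty stem from some level $l>|g|$ onward. For a generic $m$ below $p'$, the tail of $p'$ is then a pure condition of $\mathbb P(m|l)$ that decides $\varphi$. This is a contradiction. ∎

### A.2 Proof of Lemma 4.3

Put $h=(g,s^\frown j)$, $h'=(g,s^\frown j')$ and $K=K_v(t)$. Fix $u\in N(v)$, and let $E=[0,K)\cup\{u\}$. We extend $h$ and $h'$ in parallel, keeping two invariants.

- The two positions assign values to the same nodes, and they differ only at nodes $\le t$ of level at least $k$.
- Their values on $E$ remain $\mathrm{val}(h)|E$ and $\mathrm{val}(h')|E$, respectively.

Consider the current level. Its nodes $\le t$ form a finite initial segment of it. We fill in those that are still unassigned, separately in the two positions. By Lemma 4.2(i), we can do so while preserving the values on $E$.

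By (G), the completed lower levels of the two positions generate the same model. By (2), the ultrafilters at the remaining nodes of the current level are the same on both sides.

Lemma 4.2(ii) gives, on each side, a condition with the current stem that preserves the values on $E$. Once their stems are removed, these two conditions belong to the same tail forcing and have empty stem. Choose a generic sequence for this forcing below their intersection, and use it to complete the level on both sides. By (L2), both results are generic, and both invariants are preserved.

After finitely many levels, we reach generic sequences $\bar g$ and $\bar g'$ such that every remaining node is greater than $t$. By (G) and (2), the forcings $\mathbb P(\bar g)$ and $\mathbb P(\bar g')$ are then the same forcing in the same model. On each side, take a pure condition deciding the values on $E$, and choose a common generic below these two conditions.

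We obtain schedules $m$ and $m'$ with $M[m]=M[m']$ such that
$$x_m|E=\mathrm{val}(h)|E\qquad\text{and}\qquad x_{m'}|E=\mathrm{val}(h')|E.$$
They differ only at nodes $t'\le t$ of level at least $k\ge v$, and every such node satisfies $t'(v)\le K$. By hypothesis, $x_m$ and $x_{m'}$ agree on $[0,K)$. Lemma 3.4, applied in $M[m]$, gives $x_m(u)=x_{m'}(u)$. Hence $\mathrm{val}(h)(u)=\mathrm{val}(h')(u)$. ∎
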